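\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
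\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the motivic concentration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a diagonalizable group $G$ act on a smooth scheme $X$, and let $H\subseteq G$ be a closed subgroup. Tabuada and Van den Bergh proved that the additive invariants of $[X/G]$ and $[X^H/G]$ agree after a localization of the representation ring of $G$. They deduced this from Thomason's concentration theorem by means of a category of correspondences. We give a short direct proof which needs neither of these. Its main ingredient is an elementary lemma on the invariant ideals of an orbit closure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $k$ be a field and $\dgcat(k)$ the category of essentially small dg categories over $k$. A functor $E$ from $\dgcat(k)$ to an additive category $\mathrm{D}$ is an {\em additive invariant} if it turns Morita equivalences into isomorphisms and semi-orthogonal decompositions into direct sums. Algebraic $K$-theory, cyclic homology and topological Hochschild homology are examples. The value of $E$ on a stack means its value on the dg category of perfect complexes.

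Fix a diagonalizable group $k$-scheme $G$ of finite type, with character group $G^\vee$ and representation ring $R(G)=\bbZ[G^\vee]$, and a closed subgroup $H\subseteq G$. Let $S_H\subset R(G)$ be the set of finite products of elements $1-\chi$ with $\chi\in G^\vee$ and $\chi|_H\neq 1$. Let $G$ act on a smooth quasi-compact quasi-separated $k$-scheme $X$. Then $R(G)$ acts on $E([X/G])$ (see \S\ref{sec:action}), and $S_H^{-1}E([X/G])$ denotes the presheaf $S_H^{-1}\Hom_{\mathrm D}(-,E([X/G]))$, which is an ind-object of $\mathrm D$.

As in \cite{TV}, we write $\iota\colon X^H\hookrightarrow X$ for the closed immersion of the smooth subscheme of $H$-fixed points\footnote{For separated $X$, the fixed locus is always closed and smooth \cite[Prop.~A.8.10]{CGP}. We do not assume that $X$ is separated. The closedness of $\iota$ is then part of the statement, here as in \cite{TV}; it fails for the involution exchanging the two origins of a line with doubled origin. Smoothness still follows by linearizing the action of $H$ on the complete local rings at fixed geometric points.}. Let $\cN$ be its conormal bundle and $\lambda_{-1}(\cN):=\sum_n(-1)^n[\bigwedge^n\cN]\in K_0([X^H/G])$. We give a new proof of the following result of Tabuada and Van den Bergh \cite[Thm.~1.2]{TV}.

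\begin{theorem}[Motivic concentration]\label{thm:main}
For every additive invariant $E$, the morphism of ind-objects
$$E(\iota^\ast)\colon S_H^{-1}E([X/G])\too S_H^{-1}E([X^H/G])$$
is invertible. The class $\lambda_{-1}(\cN)$ acts invertibly on $S_H^{-1}E([X^H/G])$, and
$$E(\iota^\ast)^{-1}=E(\iota_\ast)\circ(\lambda_{-1}(\cN)\cdot-)^{-1}\,.$$
\end{theorem}

\begin{remark}[Generalization]
In \cite{TV} the group $G$ is smooth. Our proof does not use this assumption. The variant with coefficients in a sheaf of algebras \cite[Rk.~1.3]{TV} is recovered in Remark~\ref{rk:algebras}.
\end{remark}

\begin{example}[Algebraic $K$-theory]
For the groups $K_\ast$, localized at a prime ideal of $R(G)$, the theorem is due to Thomason \cite[Thm.~2.1 and Prop.~3.1]{Thomason}, who allowed regular algebraic spaces. Earlier, Nielsen \cite[Thm.~3.2]{Nielsen} had treated $K_0$ of smooth projective schemes over an algebraically closed field.
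\end{example}

\begin{example}[Hochschild homology]
The theorem applies to Hochschild homology, which satisfies neither d\'evissage nor homotopy invariance. This case is therefore not covered by the later concentration theorems of Aranha--Khan--Latyntsev--Park--Ravi \cite{AKLPR}, Khan--Ravi \cite{KR} and Haution \cite{Haution}, which concern homotopy invariant theories.
\end{example}

\subsection*{Proofs}
Tabuada and Van den Bergh construct a $K_0([X/G])$-linear category of smooth subschemes of $X$, together with a functor to noncommutative motives. They compute its morphisms by Quillen's d\'evissage. Two Yoneda arguments in its ind-completion then reduce the theorem to two results of Thomason: concentration for $K_0$, and the invertibility of $\lambda_{-1}(\cN)$ \cite[Thm.~2.1, Lems.~3.2 and 3.3]{Thomason}. The first of these rests in turn on the generic slice theorem \cite{Slice}.

We use none of these constructions or results. We show only that
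\begin{equation}\label{eq:unit}
\iota_\ast(\alpha)=s\cdot[\cO_X]\quad\text{in } K_0([X/G])\,,\quad\text{for some } \alpha\in K_0([X^H/G]) \text{ and } s\in S_H\,.
\end{equation}
The projection and self-intersection formulas then exhibit the inverse of $E(\iota^\ast)$ for every $E$, and also the inverse $\alpha/s$ of $\lambda_{-1}(\cN)$. To prove \eqref{eq:unit}, we observe that an orbit closure not fixed by $H$ has two non-zero invariant ideals which differ by a twist with a character non-trivial on $H$ (Lemma~\ref{lem:ideals}). This requires no quotients or invariant affine open subsets. It uses only the splitting of representations into characters.

Several of the ideas are borrowed. The use of the two formulas in localization theorems goes back to Atiyah--Segal \cite{AS}. The self-intersection formula is known: see \cite[Thm.~2.1]{VV} for equivariant $K$-theory and \cite{TV,Khan} for additive invariants. Our proof of it is a direct version of the kernel computation in \cite[\S4]{TV}. The identity \eqref{eq:unit} is a consequence of Thomason's theorem, and we keep his strategy of noetherian induction, with Lemma~\ref{lem:ideals} in place of the slice theorem. Haution \cite{Haution} avoids the slice theorem in a different way, by Jouanolou's trick, for $G$-quasi-projective schemes. Finally, the proof of Lemma~\ref{lem:ideals} adapts two classical devices: the ideal of the graph of an action, familiar from Rosenlicht's theorem on rational quotients \cite{Rosenlicht}, and the Dedekind--Artin choice of a shortest linear relation.

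\section{Preliminaries}\label{sec:prelim}

All schemes with a $G$-action in this section are smooth and quasi-compact over $k$, hence noetherian. Functors between derived categories are derived.

\subsection{Additive invariants}\label{sec:additive}
For dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)\subseteq\cD(\cA^{\mathrm{op}}\otimes\cB)$ be the triangulated category of bimodules which send each object of $\cA$ to a compact $\cB$-module. Every dg functor $\cA\to\cB$ defines such a bimodule. The only property of an additive invariant $E$ that we need is the following \cite[\S2.3]{book}: the effect of $E$ on dg functors extends to group homomorphisms
\begin{equation}\label{eq:additivity}
K_0\rep(\cA,\cB)\too\Hom_{\mathrm D}(E(\cA),E(\cB))
\end{equation}
which are compatible with composition.

\subsection{Derived categories of quotient stacks}\label{sec:derived}
We write $\cD([X/G])$ for the quasi-coherent derived category of $[X/G]$, $\perf_\dg([X/G])$ for the dg category of perfect complexes, and $K_0([X/G])$ for the Grothendieck ring of the latter. Since $X$ is smooth, every equivariant coherent sheaf is perfect and so has a class in $K_0([X/G])$.

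For an equivariant morphism $f$ we have the projection formula $f_\ast(\cF\otimes f^\ast(-))\simeq f_\ast(\cF)\otimes-$. For an equivariant cartesian square with $f$ or $g$ flat we have the base change formula $g^\ast f_\ast\simeq f'_\ast g'^\ast$. Both hold on the dg enhancements, that is, as isomorphisms of bimodules; see \cite[\S4]{HR} and \cite[\S3.4.2]{SAG}.

\subsection{Action of the Grothendieck ring}\label{sec:action}
By \eqref{eq:additivity}, the rule $[\cF]\mapsto E(\cF\otimes-)$ defines an action of $K_0([X/G])$, and hence of $R(G)$, on $E([X/G])$. Let $\iota\colon Z\hookrightarrow X$ be an equivariant closed immersion with conormal bundle $\cN$. The morphism $E(\iota^\ast)$ is $R(G)$-linear because $\iota^\ast$ is monoidal. The projection formula shows that $E(\iota_\ast)$ is $R(G)$-linear too, and that
\begin{equation}\label{eq:projection}
E(\iota_\ast)\circ(\alpha\cdot-)\circ E(\iota^\ast)=\iota_\ast(\alpha)\cdot-\qquad\text{for all }\alpha\in K_0([Z/G])\,.
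\end{equation}

\begin{proposition}[Self-intersection]\label{prop:self}
We have $E(\iota^\ast)\circ E(\iota_\ast)=\lambda_{-1}(\cN)\cdot-$.
\end{proposition}
\begin{proof}
The graph of $\iota$ is locally closed in $Z\times X$. Removing its boundary, which is empty if $X$ is separated, leaves a $G$-stable open subscheme $W$ in which the graph is closed. Put $W':=W\cap(Z\times Z)$ and consider the diagram
$$
\xymatrix{
Z\ar[r]^-{\delta} & W'\ar[r]^-{j}\ar[d]_-{q'} & W\ar[r]^-{p}\ar[d]^-{q} & Z\\
& Z\ar[r]^-{\iota} & X\,. &
}
$$
Here $p$, $q$, $q'$ are projections, $\delta$ is the diagonal, and $\gamma:=j\delta$ is the graph. The square is cartesian and $q$ is flat. For $\cK\in\cD([W'/G])$, put $\Phi_\cK:=q'_\ast(\cK\otimes j^\ast p^\ast(-))$.

The projection formula gives $\iota_\ast\simeq q_\ast(\gamma_\ast\cO_Z\otimes p^\ast(-))$. By base change, $\iota^\ast\iota_\ast\simeq\Phi_\cK$ with $\cK:=j^\ast\gamma_\ast\cO_Z$. The same two formulas give
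$$j_\ast\cK\simeq\gamma_\ast\cO_Z\otimes j_\ast\cO_{W'}\simeq\gamma_\ast\cO_Z\otimes q^\ast\iota_\ast\cO_Z\simeq j_\ast\delta_\ast(\iota^\ast\iota_\ast\cO_Z)\,.$$
Since $j$ and $\delta$ are closed immersions, the cohomology sheaf of $\cK$ in degree $-n$ is $\delta_\ast\Tor_n^{\cO_X}(\cO_Z,\cO_Z)\simeq\delta_\ast\bigwedge^n\cN$. (This is the usual Koszul isomorphism, which is canonical and hence equivariant.) Moreover, $\Phi_{\delta_\ast\bigwedge^n\cN}\simeq\bigwedge^n\cN\otimes-$ by the projection formula. The truncation triangles of $\cK$ therefore give
$$[\iota^\ast\iota_\ast]=\textstyle\sum_n(-1)^n[\bigwedge^n\cN\otimes-]\quad\text{in } K_0\rep(\perf_\dg([Z/G]),\perf_\dg([Z/G]))\,.$$
Now apply \eqref{eq:additivity}.
\end{proof}

\section{Invariant ideals of an orbit closure}\label{sec:ideals}

In this section, and in the proof of Proposition~\ref{prop:unit}, operations on sheaves are not derived. Let $G$ act on a $k$-scheme $Y$ of finite type. An {\em invariant ideal} is an equivariant quasi-coherent subsheaf $I\subseteq\cO_Y$, that is, the ideal of a $G$-stable closed subscheme. It {\em vanishes} at $y\in Y$ if $I_y\neq\cO_{Y,y}$. A point $y$ with residue field $L$ defines an $L$-rational point of $Y_L$, which we also call $y$. We say that $y$ is {\em fixed by $H$} if the group scheme $H_L$ fixes this rational point.

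\begin{lemma}\label{lem:ideals}
Suppose that $y\in Y$ is not fixed by $H$ and that no non-zero invariant ideal vanishes at $y$. Then there are non-zero invariant ideals $I$ and $I'$, and a character $\chi$ with $\chi|_H\neq1$, such that $I\simeq I'\otimes\chi$ as equivariant sheaves.
\end{lemma}
\begin{proof}
Let $o\colon G_L\to Y$, $g\mapsto gy$, be the orbit map. We regard the ring of functions $A:=L[G^\vee]$ of $G_L$ as a representation of $G$ over $k$, by translation. Let $A=\bigoplus_\psi A_\psi$ be its decomposition into weight spaces for $H$. For a subrepresentation $V\subseteq A$, let $\langle V\rangle$ be the image of the equivariant map $\cO_Y\otimes_kV\to o_\ast\cO_{G_L}$.

We claim that the sum of the subsheaves $\langle A_\psi\rangle$ is not direct. The graph $\Gamma$ of $o$ is closed in $G_L\times Y=G\times Y_L$, being the image of the closed subscheme $G\times\{y\}$ under the automorphism $(g,x)\mapsto(g,gx)$. Its ideal is the kernel of $\cO_Y\otimes_kA\to o_\ast\cO_{G_L}$. If the sum were direct, this ideal would be homogeneous for the grading by $\psi$. Thus $\Gamma$ would be stable under the action $h\cdot(g,x)=(hg,x)$ of $H$. Since $\Gamma$ contains $(1,y)$, it would contain $H\times\{y\}$, and $H$ would fix $y$. This proves the claim.

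Hence there are finite-dimensional subrepresentations $V,V'\subseteq A$, with no $H$-weight in common, such that
$$\cJ:=\langle V\rangle\cap\langle V'\rangle\neq0\,.$$
Choose them with $\dim_kV+\dim_kV'$ minimal. The stalk $\cJ_y$ is non-zero: the inclusion $\cJ\subseteq o_\ast\cO_{G_L}$ gives $o^\ast\cJ\neq0$ by adjunction, while $o^\ast\cJ\simeq\cO_{G_L}\otimes_L(\cJ_y/\mathfrak m_y\cJ_y)$ by equivariance.

Write $V=V_0\oplus\xi$ with $\xi$ a character. By minimality, $\cJ\cap\langle V_0\rangle=0$. So $\cJ$ embeds in $\langle V\rangle/\langle V_0\rangle$, which has the form $(\cO_Y/\mathfrak a)\otimes\xi$ for an invariant ideal $\mathfrak a$. Since $\cJ_y\neq0$, the ideal $\mathfrak a$ vanishes at $y$, and so $\mathfrak a=0$. Therefore $\cJ\simeq I\otimes\xi$ for a non-zero invariant ideal $I$. By symmetry, $\cJ\simeq I'\otimes\xi'$ for a character $\xi'$ occurring in $V'$ and a non-zero invariant ideal $I'$. Take $\chi:=\xi'\xi^{-1}$.
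\end{proof}

\section{Proofs}\label{sec:proofs}

We return to the setting of \S\ref{sec:intro}.

\begin{proposition}\label{prop:unit}
There exist $\alpha\in K_0([X^H/G])$ and $s\in S_H$ such that $\iota_\ast(\alpha)=s\cdot[\cO_X]$.
\end{proposition}
\begin{proof}
We must show that the class of $\cO_X$ is zero in
$$Q:=S_H^{-1}\coker\big(\iota_\ast\colon K_0([X^H/G])\too K_0([X/G])\big)\,.$$
Suppose it is not. Since $X$ is noetherian, there is a $G$-stable closed subscheme $Y\subseteq X$ which is minimal among those carrying an equivariant coherent sheaf $\cF$ with $[\cF]\neq0$ in $Q$. Fix such an $\cF$. By minimality, an equivariant coherent sheaf on $Y$ has class zero in $Q$ as soon as it is killed by a non-zero invariant ideal of $\cO_Y$. An ideal $I$ kills the kernel and the cokernel of $I\otimes_{\cO_Y}\cF\to\cF$. Hence
\begin{equation}\label{eq:ideal}
[I\otimes\cF]=[\cF]\quad\text{in }Q\,,\quad\text{for every non-zero invariant ideal }I\subseteq\cO_Y\,.
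\end{equation}

Let $y$ be a generic point of $Y$, and let $I$ be an invariant ideal vanishing at $y$. As $\cO_{Y,y}$ is an artinian local ring, the invariant ideal $\Ann(I)$ is non-zero. It kills $I\otimes\cF$, so $[I\otimes\cF]=0$, and \eqref{eq:ideal} forces $I=0$. It follows that $y$ is not fixed by $H$. Otherwise the ideal of $Y\cap X^H$ in $Y$ would vanish at $y$, giving $Y\subseteq X^H$ and $[\cF]=0$.

Lemma~\ref{lem:ideals} thus applies. With $I$, $I'$ and $\chi$ as in that lemma, \eqref{eq:ideal} gives
$$[\cF]=[I\otimes\cF]=\chi\cdot[I'\otimes\cF]=\chi\cdot[\cF]\,.$$
Since $1-\chi$ acts invertibly on $Q$, we get $[\cF]=0$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Take $\alpha$ and $s$ as in Proposition~\ref{prop:unit}, and put $\lambda:=\lambda_{-1}(\cN)$. Proposition~\ref{prop:self}, applied to the additive invariant $K_0$, gives
$$\lambda\alpha=\iota^\ast\iota_\ast(\alpha)=s\cdot[\cO_{X^H}]$$
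in the commutative ring $K_0([X^H/G])$. So $\lambda$ acts invertibly on $S_H^{-1}E([X^H/G])$, with inverse $s^{-1}\alpha$. The morphisms $E(\iota^\ast)$ and $E(\iota_\ast)$ are $R(G)$-linear and hence pass to the localizations. There, Proposition~\ref{prop:self} and \eqref{eq:projection} give
\begin{align*}
E(\iota^\ast)\circ E(\iota_\ast)\circ(\lambda\cdot-)^{-1}&=(\lambda\cdot-)\circ(\lambda\cdot-)^{-1}=\id\,,\\
E(\iota_\ast)\circ(\lambda\cdot-)^{-1}\circ E(\iota^\ast)&=s^{-1}\iota_\ast(\alpha)\cdot-=\id\,.
\end{align*}
This proves the theorem.\qed

\begin{remark}[Sheaves of algebras]\label{rk:algebras}
Let $\cH$ be an equivariant flat quasi-coherent $\cO_X$-algebra. The last argument applies, with the same $\alpha$ and $s$, to perfect modules over $\cH$ and $\iota^\ast\cH$. Indeed, \eqref{eq:projection} still holds, and Proposition~\ref{prop:self} extends as follows. Put $B:=\iota_\ast\cO_{X^H}$ and work in the monoidal $\infty$-category enhancing $\cD([X/G])$. As $\iota$ is affine, $\iota^\ast\cH$-modules are $B$-$\cH$-bimodules, and on them $\iota^\ast\iota_\ast=(B\otimes B)\otimes_B-$. The truncations of the $B$-bimodule $B\otimes B$ have graded pieces $\bigwedge^n\cN[n]$. The two actions of $B$ on the sheaf $\bigwedge^n\cN$ agree, because $\cO_X\to B$ is surjective. Hence $\iota^\ast\iota_\ast$ again has a finite filtration with graded pieces $\bigwedge^n\cN[n]\otimes-$.
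\end{remark}

\begin{thebibliography}{99}

\bibitem{AKLPR} D.~Aranha, A.~A.~Khan, A.~Latyntsev, H.~Park and C.~Ravi, {\em The stacky concentration theorem}. arXiv:2407.08747.

\bibitem{AS} M.~F.~Atiyah and G.~B.~Segal, {\em The index of elliptic operators: II}. Ann. of Math. {\bf 87} (1968), 531--545.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\em Pseudo-reductive groups}. Second edition, Cambridge University Press, 2015.

\bibitem{HR} J.~Hall and D.~Rydh, {\em Perfect complexes on algebraic stacks}. Compos. Math. {\bf 153} (2017), 2318--2367.

\bibitem{Haution} O.~Haution, {\em The geometric concentration theorem}. arXiv:2308.05651.

\bibitem{Khan} A.~A.~Khan, {\em Virtual excess intersection theory}. arXiv:1909.13829.

\bibitem{KR} A.~A.~Khan and C.~Ravi, {\em Categorical concentration}. arXiv:2308.01652.

\bibitem{SAG} J.~Lurie, {\em Spectral algebraic geometry}. Book manuscript, 2018.

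\bibitem{Nielsen} H.~A.~Nielsen, {\em Diagonalizably linearized coherent sheaves}. Bull. Soc. Math. France {\bf 102} (1974), 85--97.

\bibitem{Rosenlicht} M.~Rosenlicht, {\em Some basic theorems on algebraic groups}. Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem{book} G.~Tabuada, {\em Noncommutative motives}. University Lecture Series {\bf 63}, American Mathematical Society, 2015.

\bibitem{TV} G.~Tabuada and M.~Van den Bergh, {\em Motivic concentration theorem}. arXiv:1806.06846. Numbering refers to the version of June 2018.

\bibitem{Slice} R.~W.~Thomason, {\em Comparison of equivariant algebraic and topological $K$-theory}. Duke Math. J. {\bf 53} (1986), 795--825.

\bibitem{Thomason} R.~W.~Thomason, {\em Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}. Duke Math. J. {\bf 68} (1992), 447--462.

\bibitem{VV} G.~Vezzosi and A.~Vistoli, {\em Higher algebraic $K$-theory for actions of diagonalizable groups}. Invent. Math. {\bf 153} (2003), 1--44.

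\end{thebibliography}

\end{document}
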